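\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Unitary monodromy of a third order Lam\'e equation: the even case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[y'''-(\alpha\wp(z;\tau)+B)y'+\beta\wp'(z;\tau)y=0\]
with local exponents $-n-l,\,1-l,\,n+2l+2$, where $n$ is even. Chen and Lin conjectured that the set $\Omega_{n,l}$ of those $\tau$ for which some $B$ gives unitary monodromy is neither empty nor the whole upper half plane, and they proved this for $l=1$. We prove the conjecture for all $l$. Moreover,
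\begin{itemize}
\item[(i)] we give a formula for the number of such $B$, valid for every $\tau$;
\item[(ii)] we determine the limit of the horizontal slices of $\Omega_{n,l}$ as $\im\tau\to\infty$;
\item[(iii)] we count these $B$ on long rectangular tori. They exist exactly when $l\ge2$, and for $l=2$, $n\geq 2$ they exist on every rectangular torus.
\end{itemize}
The proofs use a reduction to a second order equation with a Darboux--Treibich--Verdier potential. The formula in (i) holds for all such potentials.
\end{abstract}
\maketitle

\section{Introduction}

Let $\wp(z)=\wp(z;\tau)$ be the Weierstrass function with periods $\omega_1=1$ and $\omega_2=\tau\in\mathbb H$. Put $\omega_0=0$, $\omega_3=1+\tau$ and $E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$. This paper is concerned with the equation
\begin{equation}\label{ode3}
y'''-(\alpha\wp(z)+B)y'+\beta\wp'(z)y=0,\qquad B\in\mathbb C,
\end{equation}
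where $n,l$ are nonnegative integers, not both zero, and
\[\alpha=n^2+3nl+3l^2+3l+2n,\qquad \beta=\tfrac12(l-1)(n+l)(n+2l+2).\]
The local exponents at $0$ are $-n-l$, $1-l$ and $n+2l+2$. We call $B$ a \emph{unitary parameter} if the monodromy group is conjugate to a group of unitary matrices. Let $\cN_{n,l}(\tau)$ be the number of unitary parameters, and let
\[\Omega_{n,l}=\{\tau\in\mathbb H\mid \cN_{n,l}(\tau)>0\}.\]
Chen and Lin proved the following.

\begin{Theorem}[\cite{CL1}]\label{thmA}
If $n$ is odd, then $\Omega_{n,l}=\emptyset$ for odd $l$ and $\Omega_{n,l}=\mathbb H$ for even $l$. If $n$ is even, then:
\begin{itemize}
\item[(1)] All solutions of \eqref{ode3} are meromorphic in $\mathbb C$.
\item[(2)] There is a monic polynomial $Q_{n,l}(B)$, of degree $n+3l+1$ for even $l$ and $2n+3l+2$ for odd $l$, whose roots are the $B$ at which the monodromy is not diagonalizable.
\item[(3)] For $l=1$ one has $\Omega_{n,1}\ne\emptyset$ and $\Omega_{n,1}\cap i\mathbb R_{>0}=\emptyset$.
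\end{itemize}
\end{Theorem}

For even $n$ this leaves open the main question of \cite{CL1}:

\medskip
\noindent{\bf (Q):} \emph{For which $\tau$ does \eqref{ode3} have a unitary parameter?}
\medskip

\noindent Chen and Lin conjectured that $\Omega_{n,l}\neq\emptyset$ and $\Omega_{n,l}\ne\mathbb H$ for all even $n$ and all $l$. Our first result confirms this. \emph{From now on $n$ is even.}

\begin{theorem}\label{thm-conj}
The set $\Omega_{n,l}$ is open and nonempty, and its complement in $\mathbb H$ has nonempty interior.
\end{theorem}

We obtain it from more precise statements. Define nonnegative integers $k,d,g$ by
\begin{equation}\label{kd}
(k,d)=\begin{cases}\big(\frac{n+l}2,\frac l2\big)&\text{if $l$ is even},\\[2pt]
\big(\frac{l-1}2,\frac{n+l+1}2\big)&\text{if $l$ is odd},\end{cases}
\qquad g=k+2d .
\end{equation}
Then $\deg Q_{n,l}=2g+1$ and $\alpha=g(g+1)+3k(k+1)$. For a nonzero quadruple $\mathbf n=(n_0,n_1,n_2,n_3)$ of nonnegative integers, consider the Darboux--Treibich--Verdier equation
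\begin{equation}\label{dtv}
w''=(V(z)+B)w,\qquad V(z)=\sum_{j=0}^3n_j(n_j+1)\wp\big(z+\tfrac{\omega_j}2\big),
\end{equation}
and its spectral polynomial $Q(B)$, which is recalled in Section \ref{sec-pre}.

\begin{theorem}\label{thm-red}
Equation \eqref{ode3} and equation \eqref{dtv} with $\mathbf n=(g,k,k,k)$ have the same unitary parameters, and $Q_{n,l}=Q$.
\end{theorem}

At a root $E$ of $Q$, equation \eqref{dtv} has a solution $w_E$, unique up to a factor, whose square is elliptic. It is an algebraic function of $\wp$ that can be found by linear algebra. The differential $dz/w_E^2$ has no residues, and we put
\begin{equation}\label{defC}
\cC(E)=\int_{z_0}^{z_0+\tau}\frac{dz}{w_E^2}\bigg/\int_{z_0}^{z_0+1}\frac{dz}{w_E^2}\ \in\mathbb C\cup\{\infty\}.
\end{equation}
We call $E$ \emph{positive} if $\cC(E)\in\mathbb H$. Let $R_+(\tau)$ be the number of positive roots, counted with multiplicity. The next theorem answers (Q) for every $\tau$ in terms of these finitely many period ratios.

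\begin{theorem}\label{thm-count}
For every $\tau\in\mathbb H$,
\[\cN_{n,l}(\tau)=R_+(\tau)-g-1 .\]
In particular $\cN_{n,l}(\tau)\le g$, and $\tau\in\Omega_{n,l}$ if and only if $Q_{n,l}$ has at least $g+2$ positive roots.
\end{theorem}

Near the cusp the formula can be evaluated. Let $S=S_1\sqcup S_2$, where
\[S_1=\{1,3,\dots,2d-1\}\cup\{2k+2,2k+4,\dots,2k+2d\},\qquad S_2=\{2,4,\dots,2k\},\]
so that $|S|=g$. Let $\cX=\bigcup_{m\in S}\cX_m$, where
\[\cX_m=\begin{cases}\{\xi\in\mathbb R\mid 2m\xi\text{ is an odd integer}\}&\text{if }m\in S_1,\\
\{\xi\in\mathbb R\mid m\xi+\min(\tfrac m2,d)\text{ is an odd integer}\}&\text{if }m\in S_2.\end{cases}\]
This is a nonempty set of rational numbers which is finite modulo $\mathbb Z$.

\begin{theorem}\label{thm-cusp}
As $b\to+\infty$, the sets $\{\xi\in\mathbb R\mid \xi+ib\in\Omega_{n,l}\}$ converge to $\cX$ in the Hausdorff distance.
\end{theorem}

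Rectangular tori turn out to behave as in Theorem \ref{thmA}-(3) only when $l\le1$.

\begin{theorem}\label{thm-rect}\
\begin{itemize}
\item[(1)] $\Omega_{n,l}\cap i\mathbb R_{>0}=\emptyset$ if and only if $l\le 1$.
\item[(2)] For all sufficiently large $b$,
\[\cN_{n,l}(ib)=\Big\lfloor\frac{l+2}4\Big\rfloor+\begin{cases}n/2&\text{if }l\equiv2\pmod 4,\\0&\text{otherwise}.\end{cases}\]
\item[(3)] $\cN_{n,2}(ib)\ge n/2$ for all $b>0$. Hence $i\mathbb R_{>0}\subset\Omega_{n,2}$ if $n\ge2$.
\end{itemize}
\end{theorem}

\begin{remark}
For $l=2$, part (2) gives $\cN_{n,2}(ib)=g-2$. So the bound $g$ is within $2$ of the truth for infinitely many $(n,l)$. We do not determine $\max_\tau\cN_{n,l}(\tau)$ in general.
\end{remark}

The closest earlier work on Theorem \ref{thm-count} is the recent paper \cite{CL3} of Chen and Lin on the Lam\'e equation, $\mathbf n=(n_0,0,0,0)$. They prove that there are at most $n_0$ unitary parameters, by showing that all of them are nondegenerate with the same sign and then computing a degree. They also announce a sequel on four singularities. Section \ref{sec-count} uses the same strategy. It treats all $\mathbf n$, and it also finds the local degree at degenerate and multiple roots of $Q$, which gives an equality for every $\tau$. Our integral identity is of the kind used by Faltings \cite{F} for real projective structures. For $\mathbf n=(1,0,0,0)$ the formula reduces to the known criterion of \cite{BE,CKLW}.

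The proof of Theorem \ref{thm-red} is an Euler transformation of integer order. Such transformations are familiar from Painlev\'e VI \cite{Bo}, and our operator has the same form as Takemura's generalized Darboux transformations \cite{T}. Given Theorem \ref{thm-red}, the nonexistence in Theorem \ref{thm-rect}-(1) follows from \cite{CL2}. The existence there can also be deduced from the classification of spherical rectangles by Eremenko and Gabrielov \cite{EG}, which concerns real $B$; part (2) counts all complex $B$.

Equation \eqref{ode3} is related to the $SU(3)$ Toda system
\begin{equation}\label{toda}
\Delta u+2e^u-e^v=4\pi n\delta_0,\qquad \Delta v+2e^v-e^u=4\pi(n+3l)\delta_0\quad\text{on }E_\tau .
\end{equation}
By a theorem of Chen and Lin stated in \cite[Section 1]{CL1}, this system has an even solution if and only if $\tau\in\Omega_{n,l}$. Thus we obtain:

\begin{corollary}
For even $n$, the system \eqref{toda} has an even solution if and only if $R_+(\tau)\ge g+2$. This holds for some tori and fails for others. It holds for all long rectangular tori if $l\ge2$, and for all rectangular tori if $l=2$ and $n\ge2$.
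\end{corollary}

Section \ref{sec-pre} collects facts about \eqref{dtv}. Theorems \ref{thm-red} and \ref{thm-count} are proved in Sections \ref{sec-red} and \ref{sec-count}. Section \ref{sec-cusp} contains the proofs of Theorems \ref{thm-cusp} and \ref{thm-conj}, and Section \ref{sec-rect} that of Theorem \ref{thm-rect}.

\section{Preliminaries}\label{sec-pre}

We write $x=\wp(z)$, $e_j=\wp(\omega_j/2)$, $p(x)=4\prod_{j=1}^3(x-e_j)=\wp'(z)^2$ and $D=d/dx$. A prime denotes the derivative in $z$ (in $x$ for $p$), and a dot the derivative in $B$.

\subsection{The spectral polynomial}
All solutions of \eqref{dtv} are meromorphic in $\mathbb C$. For a basis $(w_1,w_2)$, the commuting matrices $M_1,M_2\in SL(2,\mathbb C)$ are defined by $(w_1,w_2)(z+\omega_j)=(w_1,w_2)(z)M_j$. We use the following known results; see \cite{GW} and \cite[Section 3]{CL2} for (1) and (2), and \cite[Sections 4 and 6]{T} for (3).

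\begin{Theorem}\label{thmB}\
\begin{itemize}
\item[(1)] The equation $\Phi'''=4(V+B)\Phi'+2V'\Phi$ has an even elliptic solution $\Phi(z;B)$ which is a monic polynomial in $B$, of degree $g$ say, and is not identically zero for any $B$. The expression
\[Q(B)=(V+B)\Phi^2+\tfrac14\Phi'^2-\tfrac12\Phi\Phi''\]
is independent of $z$. It is monic of degree $2g+1$, and its roots are simple for generic $\tau$.
\item[(2)] If $Q(B)\neq0$, then $M_j=\operatorname{diag}(\lambda_j,\lambda_j^{-1})$ in a suitable basis, with $(\lambda_1,\lambda_2)\notin\{\pm1\}^2$. If $Q(B)=0$, then $M_1,M_2$ are not simultaneously diagonalizable.
\item[(3)] Let $\mathbf n=(k+2d,k,k,k)$. Then $g=k+2d$ and $Q=P_0P_1P_2P_3$, where $P_i$ is the characteristic polynomial of $\partial_z^2-V$ on the invariant space
\[\Big\{f(x)\prod_{j=1}^3(x-e_j)^{s_j/2}\ \Big|\ f\in\mathbb C[x],\ 2\deg f\le g-s_1-s_2-s_3\Big\}.\]
For $i=0$ all $s_j=-k$. For $i\ge1$ one takes $s_i=-k$ and $s_j=k+1$ for $j\ne i$.
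\end{itemize}
\end{Theorem}

In (3), $\deg P_0=2k+d+1$ and $\deg P_i=d$ for $i\ge1$. The sign changes of $\sqrt{\wp-e_j}$ under the periods show that at the roots of $P_0,P_1,P_2,P_3$ the multipliers are, respectively,
\begin{equation}\label{types}
(\lambda_1,\lambda_2)=(1,1),\quad(1,-1),\quad(-1,1),\quad(-1,-1).
\end{equation}

\subsection{The multipliers}
Put $\mathcal Aw=\Phi w'-\frac12\Phi'w$. By Theorem \ref{thmB}-(1) and direct differentiation, $\mathcal A$ is a nonzero endomorphism of the solution space of \eqref{dtv}, and $\mathcal A^2=Q$. It commutes with translation by periods and exchanges even and odd functions. For $Y^2=Q(B)$, let $\lambda_j=\lambda_j(B,Y)$ be the multipliers of the solution with $\mathcal Aw=Yw$. Replacing $Y$ by $-Y$ inverts both of them. By Theorem \ref{thmB}-(2), $B$ is unitary if and only if $Q(B)\ne0$ and $|\lambda_1|=|\lambda_2|=1$.

\begin{lemma}\label{lem-nf}
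Near any $B_*\in\mathbb C$ there is a basis $(w_1,w_2)$, holomorphic in $B$ and consisting of one even and one odd solution, in which
\[M_j=\epsilon_j\exp(a_jJ),\qquad J=\begin{pmatrix}0&1\\Q&0\end{pmatrix},\qquad \lambda_j=\epsilon_je^{Ya_j},\]
with $\epsilon_j=\pm1$ and $a_j(B)$ holomorphic. If $Q(B_*)=0$, then $(a_1,a_2)\ne(0,0)$ and $\cC(B_*)=a_2/a_1$ at $B_*$.
\end{lemma}

\begin{proof}
The Frobenius solutions $z^{-n_0}\sum c_iz^{2i}$ and $z^{n_0+1}\sum \tilde c_iz^{2i}$, with $c_0=\tilde c_0=1$, are holomorphic in $B$ and have opposite parity. Since $\mathcal A\ne0$, one of them, say $w_2$, is not annihilated by $\mathcal A$ at $B_*$. Put $w_1=\mathcal Aw_2$. Then $\mathcal A$ has matrix $J$. As $M_j$ commutes with $J$, we have $M_j=f_jI+\tilde f_jJ$ with $f_j^2-Q\tilde f_j^2=1$.

If $Q(B_*)\ne0$, take $\epsilon_j=1$ and $a_j=Y^{-1}\log(f_j+Y\tilde f_j)$. If $Q(B_*)=0$, take $\epsilon_j=f_j(B_*)$ and $a_j=Y^{-1}\operatorname{arcsinh}(\epsilon_jY\tilde f_j)$, which is even in $Y$ and so holomorphic in $B$. In this case $(a_1,a_2)\ne(0,0)$ by Theorem \ref{thmB}-(2). Moreover, at $B_*$ the function $w_1^2$ is elliptic, and $w_2/w_1$ increases by $a_j$ under $z\mapsto z+\omega_j$. Since $(w_2/w_1)'$ is a constant multiple of $w_1^{-2}$, the last claim follows.
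\end{proof}

Let $\eta_j$ be the quasi-periods of the Weierstrass zeta function, so that $\tau\eta_1-\eta_2=2\pi i$.

\begin{lemma}\label{lem-inf}
For large $B$, and with $\sqrt B\sim Y/B^g$, there are branches of $\log\lambda_j$ which are odd Laurent series in $B^{-1/2}$ and satisfy
\begin{equation}\label{inf}
\log\lambda_j=\omega_j\sqrt B-\frac{\eta_j}{2\sqrt B}\sum_{i=0}^3 n_i(n_i+1)+O(|B|^{-3/2}).
\end{equation}
Moreover $d\log\lambda_j=A_j(B)\,dB/2Y$, where $A_j=\omega_jB^g+\cdots$ is a polynomial.
\end{lemma}

\begin{proof}
The equation $\mathcal Aw=Yw$ says $w'/w=\Phi'/2\Phi+Y/\Phi$. On a fixed path from $z_0$ to $z_0+\omega_j$ avoiding the half periods, $\Phi/B^g\to1$ and $Q/\Phi^2=B+V+O(1/B)$. Hence we may take $\log\lambda_j=\int Y\,dz/\Phi$, and \eqref{inf} follows. The function $A_j=2Y\,d\log\lambda_j/dB$ is unchanged by $Y\mapsto-Y$, and locally equals $\dot Qa_j+2Q\dot a_j$. So it is entire, and \eqref{inf} gives its growth.
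\end{proof}

\section{Reduction to a second order equation}\label{sec-red}

\begin{proposition}\label{prop-red}
The operator $\mathcal Ty=\wp'(z)^{k+1}D^{k+1}y$ maps the solution space of \eqref{ode3} onto that of \eqref{dtv} with $\mathbf n=(g,k,k,k)$ and the same $B$. It commutes with translation by periods, and its kernel is spanned by an elliptic solution.
\end{proposition}

\begin{proof}
In the variable $x$, equation \eqref{ode3} reads
\[pD^3y+\tfrac32p'D^2y+\big((12-\alpha)x-B\big)Dy+\beta y=0 .\]
Apply $D^k$. The coefficient of $D^ky$ in the result is $4k^3+6k^2+(2-\alpha)k+\beta$. This is $-\frac12$ times the value at $a=-2k$ of the indicial polynomial $a^3-3a^2+(2-\alpha)a-2\beta$ of \eqref{ode3}. It vanishes, because $-2k$ is a local exponent by \eqref{kd}. So $v=D^{k+1}y$ satisfies
\[pD^2v+\big(k+\tfrac32\big)p'Dv+\big((12(k+1)^2-\alpha)x-B\big)v=0 .\]
For $w=\wp'^{\,k+1}v$ we use $\wp''=p'/2$ and $\wp'''=12\wp\wp'$ to get
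\begin{align*}
w''&=\wp'^{\,k+1}\Big[pD^2v+\big(k+\tfrac32\big)p'Dv+\big(k(k+1)(\wp''/\wp')^2+12(k+1)x\big)v\Big]\\
&=\big[B+(\alpha-12k(k+1))\wp+k(k+1)(\wp''/\wp')^2\big]w .
\end{align*}
The duplication formula gives $(\wp''/\wp')^2=9\wp(z)+\sum_{j=1}^3\wp(z+\frac{\omega_j}2)$. As $\alpha-3k(k+1)=g(g+1)$, the function $w$ solves \eqref{dtv}.

The kernel consists of the solutions that are polynomials in $\wp$ of degree at most $k$. Since $-2k$ is the only even nonpositive exponent of \eqref{ode3}, every nonzero such solution has degree exactly $k$. Thus the kernel has dimension at most one. Comparing dimensions, it has dimension one and $\mathcal T$ is onto. Finally, $\mathcal T$ has elliptic coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-red}]
By Proposition \ref{prop-red}, the monodromy representation of \eqref{dtv} is the quotient of that of \eqref{ode3} by a trivial line. If $Q(B)=0$, the quotient is not diagonalizable, so neither representation is diagonalizable or unitary. If $Q(B)\neq0$, the characters $(1,1)$, $(\lambda_1,\lambda_2)$ and $(\lambda_1^{-1},\lambda_2^{-1})$ are distinct by Theorem \ref{thmB}-(2). Then the monodromy of \eqref{ode3} is their direct sum, and it is unitary exactly when $|\lambda_1|=|\lambda_2|=1$.

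It also follows that the monic polynomials $Q$ and $Q_{n,l}$ of degree $2g+1$ have the same zeros. They are therefore equal for generic $\tau$, and for all $\tau$ by continuity.
\end{proof}

\section{The number of unitary parameters}\label{sec-count}

In this section $\mathbf n$ is arbitrary and $\deg Q=2g+1$. The key fact is an inequality which holds whenever the monodromy is real.

\begin{proposition}\label{prop-key}
In Lemma \ref{lem-nf}, suppose that $\zeta a_1$, $\zeta a_2$ and $\zeta^{-2}Q$ are real at $B_*$ for some constant $\zeta\ne0$. Write again $a_1,a_2,Q$ for these three functions. Then at $B_*$
\begin{equation}\label{key}
\im\Big(2Q\,\overline{\dot a_1}\,\dot a_2+a_2\,\overline{\dot a_1}\,\dot Q+a_1\,\overline{\dot Q}\,\dot a_2\Big)>0 .
\end{equation}
\end{proposition}

\begin{proof}
Replace $w_2$ by $\zeta w_2$. In the new notation $M_j=\epsilon_je^{K_j}$, where the matrices
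\[K_j=\begin{pmatrix}0&a_j\\Qa_j&0\end{pmatrix}\]
commute for all $B$ and are real at $B_*$. The left side of \eqref{key} is $\im\tr(\overline{\dot K_1}\dot K_2)$; a bar denotes entrywise conjugation. Let $W=w_1w_2'-w_1'w_2$, and let $dA$ be the area element. We shall prove that
\begin{equation}\label{identity}
\im\tr\big(\overline{\dot K_1}\dot K_2\big)=\frac4{|W|^2}\int_{E_\tau}\big(\im\overline{w_1}w_2\big)^2\,dA .
\end{equation}
The right side is positive, since $w_2/w_1$ is a nonconstant meromorphic function.

{\bf Step 1.} We write the difference of the two sides as the integral of an exact form. With $z=x_1+x_2\tau$ and $x_1,x_2\in\mathbb R$, put
\[\Psi=\begin{pmatrix}w_1&w_2\\w_1'&w_2'\end{pmatrix},\qquad\Gamma=e^{x_1K_1+x_2K_2},\qquad U=\Psi^{-1}\dot\Psi,\qquad U_0=\Gamma^{-1}\dot\Gamma,\]
where $U$ and $U_0$ are evaluated at $B_*$. Then $U$ is meromorphic and $U_0$ is smooth. Differentiating \eqref{dtv} and $\partial_{x_j}\Gamma=K_j\Gamma$ with respect to $B$ gives
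\begin{equation}\label{dU}
dU=\frac1W\begin{pmatrix}-w_1w_2&-w_2^2\\w_1^2&w_1w_2\end{pmatrix}dz,\qquad
dU_0=\Gamma^{-1}(\dot K_1dx_1+\dot K_2dx_2)\Gamma .
\end{equation}
Since $\Gamma$ is real at $B_*$, it follows that
\begin{align*}
\tr(dU\wedge d\overline U)&=-8i\,|W|^{-2}(\im\overline{w_1}w_2)^2\,dA,\\
\tr(dU_0\wedge d\overline{U_0})&=-2i\,\im\tr(\overline{\dot K_1}\dot K_2)\,dx_1\wedge dx_2 .
\end{align*}
The difference of these two forms is $d\theta$, where
\[\theta=\tr\big((U-U_0)\,d\overline U-(\overline U-\overline{U_0})\,dU_0\big).\]
Under $z\mapsto z+\omega_j$, both $U$ and $U_0$ transform by $U\mapsto M_j^{-1}UM_j+M_j^{-1}\dot M_j$. As $M_j$ is real, $\theta$ is doubly periodic. By Stokes' theorem, it remains to show that $\oint\theta\to0$ on the circle $|z-\frac{\omega_i}2|=r$ as $r\to0$, for $i=0,1,2,3$.

{\bf Step 2.} We estimate these integrals. We have
\[\theta=\tr(U\,d\overline U)-d\tr(U_0\overline U)+\tr(\overline{U_0}\,dU_0),\]
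so only the first term matters. The reflection $z\mapsto\omega_i-z$ is $z\mapsto -z$ followed by a translation, so it acts on $(w_1,w_2)$ by a real matrix. Its eigenvalues are $1$ and $-1$, and its eigenvectors are the Frobenius solutions at $\omega_i/2$. Hence, after a real change of basis, which leaves $\tr(U\,d\overline U)$ unchanged, we may assume that $w_1=O(r^{-n_i})$ and $w_2=O(r^{n_i+1})$. In particular the integrand in \eqref{identity} is bounded.

Adding a constant matrix to $U$ does not change $\oint\tr(U\,d\overline U)$. By \eqref{dU} we may thus assume that
\[U'=\begin{pmatrix}O(r)&O(r^{2n_i+2})\\O(r^{-2n_i})&O(r)\end{pmatrix},\qquad
U=\begin{pmatrix}O(r^2)&O(r^{2n_i+3})\\O(r^{1-2n_i})&O(r^2)\end{pmatrix}.\]
Then $\tr(U\overline{U'})=O(r^3)$, which proves \eqref{identity}.
\end{proof}

Now define
\[F(B)=\big(\log|\lambda_1|-i\log|\lambda_2|\big)^2 .\]
This does not depend on the sign of $Y$, and it is continuous in $(B,\tau)$. The zeros of $F$ are the roots of $Q$ and the unitary parameters. The \emph{index} of an isolated zero is the winding number of $F$ on a small circle about it.

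\begin{lemma}\label{lem-index}
All zeros of $F$ are isolated.
\begin{itemize}
\item[(1)] A unitary parameter has index $-2$.
\item[(2)] A root of $Q$ of multiplicity $\nu$ has index $\nu$ if it is positive, and $-\nu$ otherwise.
\item[(3)] $F$ has no zeros for large $|B|$, and it has winding number $1$ on large circles.
\end{itemize}
\end{lemma}

\begin{proof}
(1) At a unitary parameter $\chi_j=Ya_j$ is purely imaginary, so Proposition \ref{prop-key} applies with $\zeta=iY(B_*)$. After rescaling, $Q=-1$ at $B_*$ and $\dot\chi_j=\pm i(\dot a_j-\frac12\dot Qa_j)$, with the same sign for $j=1,2$. The left side of \eqref{key} is therefore $-2\im(\overline{\dot\chi_1}\dot\chi_2)$. On the other hand, the Jacobian of $B\mapsto\re\chi_1-i\re\chi_2$ is $\im(\overline{\dot\chi_1}\dot\chi_2)$. So this map has a nondegenerate zero of index $-1$, and its square $F$ has index $-2$.

(2) Let $E$ be a root. Replacing $(a_1,a_2)$ by $(a_2,-a_1)$ changes only the sign of $F$, and it preserves \eqref{key} and the condition $a_2/a_1\in\mathbb H$. So we may assume $a_1(E)\ne0$. Put $t=Ya_1$ and $\cC(B)=a_2/a_1$. Then
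\[F=(L_{\cC}\,t)^2,\qquad\text{where } L_{\cC}\,t=\re t-i\re(\cC t).\]
The real linear map $L_\cC$ has determinant $\im\cC$. If $\im\cC(E)\ne0$, we deform $\cC$ to the constant $\pm i$ within its half plane. This deforms $F$ to $t^2=Qa_1^2$ or to its conjugate without creating zeros near $E$. So the index is $\pm\nu$.

Suppose that $\cC(E)$ is real. Then Proposition \ref{prop-key} applies with $\zeta=1/a_1(E)$, and \eqref{key} becomes $\im\big(\overline{\dot Q}(a_1\dot a_2-a_2\dot a_1)\big)>0$. Hence $\nu=1$, the function $v=t^2$ is a local coordinate, and $\im(d\cC/dv)>0$ at $v=0$. In particular $\im\cC<0$ for small $v<0$. For $0\le\sigma\le1$, a zero of $L_{\cC-i\sigma}\,t$ with $t\neq0$ would satisfy $v<0$ and $\im\cC=\sigma$. So there is no such zero near $E$. Thus $E$ is an isolated zero of $F$, and its index equals that for $\sigma=1$, which is $-1$.

(3) By \eqref{inf}, $F=(L_\tau\sqrt B+o(1))^2$, and $\det L_\tau>0$.
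\end{proof}

\begin{theorem}\label{thm-dtv}
For every $\mathbf n$ and every $\tau$, equation \eqref{dtv} has exactly $R_+(\tau)-g-1$ unitary parameters. The set of $\tau$ for which it has at least one is open.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-index}, the number $\cN$ of unitary parameters is finite and
\[1=R_+-(2g+1-R_+)-2\cN .\]
This is the formula. A zero of $F$ of nonzero index at which $Q\neq0$ persists under small changes of $\tau$, which gives the openness.
\end{proof}

Theorem \ref{thm-count} follows from Theorems \ref{thm-red} and \ref{thm-dtv}.

\section{The case $\im\tau$ large: proof of the conjecture}\label{sec-cusp}

From now on $\mathbf n=(g,k,k,k)$. Write $\tau=\xi+ib$, $q=e^{\pi i\tau}$ and $B_m=\pi^2(\alpha/3-m^2)$. All limits and error terms in this section refer to $b\to\infty$ and are uniform in $\xi$.

By Theorem \ref{thmB}-(3), $Q$ is continuous in $\tau$. So is $\Phi$, because the identity defining $Q$ determines the coefficients of $\Phi$ recursively from $Q$ and $V$.

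\begin{lemma}\label{lem-Q}
We have $Q\to(B-B_0)\prod_{m\in S}(B-B_m)^2$. For large $b$, the root $E_0$ near $B_0$ and the two roots near $B_m$, $m\in S_2$, have multipliers $(1,1)$. For $m\in S_1$, one of the two roots near $B_m$ has $\lambda_2=1$ and the other has $\lambda_2=-1$.
\end{lemma}

\begin{proof}
In the variable $x$,
\[\partial_z^2-V=pD^2+\tfrac12p'D-g(g+1)x-k(k+1)\sum_{j=1}^3\frac{p'(e_j)}{4(x-e_j)} .\]
Recall that $e_1\to2\pi^2/3$ and $e_2,e_3\to-\pi^2/3$. With $u=x+\pi^2/3$, the limit operator is $-4\pi^2(uD)^2+\alpha\pi^2/3$ plus terms that raise the order of vanishing at $u=0$. It sends $u^{\kappa/2}(1+O(u))$ to $u^{\kappa/2}(B_\kappa+O(u))$.

On each space in Theorem \ref{thmB}-(3), use the basis $f=1,u,u^2,\dots$. The matrix of $\partial_z^2-V$ then converges to a triangular matrix with diagonal entries $B_\kappa$, where $\kappa=s_2+s_3+2i$, $i=0,1,\dots$. So $\kappa$ takes the values
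\begin{align*}
&-2k,-2k+2,\dots,2k+2d&&\text{for }P_0,\\
&2k+2,2k+4,\dots,2k+2d&&\text{for }P_1,\\
&1,3,\dots,2d-1&&\text{for }P_2\text{ and for }P_3 .
\end{align*}
Now use $B_{-\kappa}=B_\kappa$ and \eqref{types}.
\end{proof}

Introduce a variable $\kappa$ by $B=E_0-\pi^2\kappa^2$. Outside small discs about the points $\pm m$, $m\in S$, we can take $Y=i\pi\kappa\,G(B)$, where $G\sim B^g$ is holomorphic and $G\to\prod_{m\in S}(B-B_m)$. There $\lambda_1$ and $\lambda_2$ are holomorphic functions of $\kappa$ without zeros, and
\[\lambda_j(0)=1,\qquad\lambda_j(-\kappa)=\lambda_j(\kappa)^{-1},\qquad d\log\lambda_j=i\pi A_j\,d\kappa/G .\]
Let $-\mu_m$ be the winding number of $\lambda_2$ around $\kappa=m$. By continuity it is independent of $\tau$ for large $b$.

\begin{lemma}\label{lem-outer}
For large $b$, $\lambda_1$ has an odd single-valued logarithm $\chi(\kappa)$. Locally uniformly in $\kappa\notin\pm S$,
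\[\chi\to i\pi\kappa,\qquad \Theta:=\lambda_2e^{-\tau\chi}\to T(\kappa):=\prod_{m\in S}\Big(\frac{\kappa+m}{\kappa-m}\Big)^{\mu_m}.\]
Moreover $2\sum_{m\in S}m\mu_m=\alpha$.
\end{lemma}

\begin{proof}
Consider the linear map sending a polynomial $A(B)$ of degree less than $g$ to the $g$ integrals of $A\,d\kappa/G$ around the points $m\in S$. In the limit these integrals are nonzero multiples of the values $A(B_m)$, so the map converges to an isomorphism.

The polynomial $A_1$ is monic of degree $g$, and the integrals of $d\log\lambda_1$ are constants in $2\pi i\mathbb Z$. Hence $A_1$ converges, and $\lambda_1$ tends to $e^{i\pi\kappa}$ times a rational function whose zeros and poles lie in $\pm S$. On the line $\im z=b/4$ we have $V\to-\alpha\pi^2/3$ uniformly. So
\begin{equation}\label{trace}
\lambda_1+\lambda_1^{-1}=\tr M_1\to2\cos\pi\kappa
\end{equation}
locally uniformly in all of $\mathbb C$. The rational function thus has no zeros or poles, and it equals $1$. This gives the claims about $\chi$. Being odd, $\chi$ is the branch in \eqref{inf}.

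Next, $d\log\Theta=i\pi(A_2-\tau A_1)\,d\kappa/G$ and $\deg(A_2-\tau A_1)<g$. The same argument shows that $A_2-\tau A_1$ converges. By \eqref{inf} and the Legendre relation, $\Theta=1+\alpha/\kappa+O(\kappa^{-2})$ at infinity. Hence $\Theta\to T$, uniformly also near $\kappa=\infty$. Comparing the coefficients of $1/\kappa$ gives the last claim.
\end{proof}

Fix $m\in S$ and write $\mu=\mu_m$. Denote the two roots near $B_m$ by $c\pm\Delta$, labelled so that $\lambda_2=1$ at $c+\Delta$.

\begin{lemma}\label{lem-neck}
We have $\mu=1$ for $m\in S_1$ and $\mu=2$ for $m\in S_2$. There is a real constant $t_m\ne0$, of sign $(-1)^{\mu+\#\{m'\in S_1\,\mid\, m'>m\}}$, such that
\begin{equation}\label{gap}
\Delta^{\mu}=t_mq^m(1+o(1)).
\end{equation}
Furthermore $\cC(E_0)=\tau+O(1)$ and
\begin{equation}\label{Cpm}
\cC(c\pm\Delta)=\tau\mp Z+O(1),\qquad Z=\frac{2\pi i m\mu}{\Delta}(1+o(1)),
\end{equation}
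where $Z^2$ is continuous in $\tau$.
\end{lemma}

\begin{proof}
Let $\mathbb D_m$ be a small fixed closed disc centred at $B_m$, with boundary $\gamma$. Put $u=B-c$ and $s^2=u^2-\Delta^2$. On $\gamma$ we take $s\sim u$ and $\kappa$ close to $m$. The quotient $Y/s$ extends holomorphically and without zeros to $\mathbb D_m$. So $\lambda_1$ and $\lambda_2$ are functions on the double cover of $\mathbb D_m$ defined by $s$, and they are inverted by $s\mapsto-s$.

{\bf Step 1.} We find local expressions for the multipliers. By \eqref{trace}, $(-1)^m\lambda_1$ is close to $1$ on the cover. Its principal logarithm is odd in $s$, so
\begin{equation}\label{l1}
\lambda_1=(-1)^me^{s\phi_1}
\end{equation}
with $\phi_1$ holomorphic in $\mathbb D_m$. On $\gamma$ we have $s\phi_1=\chi-i\pi m$. By Lemma \ref{lem-outer} and the maximum principle, $\phi_1\to-i/(\pi(\kappa+m))$ uniformly in $\mathbb D_m$.

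If $\Delta\neq0$, the cover is an annulus. The function $\lambda_2e^{-\tau s\phi_1}((u+s)/\Delta)^\mu$ has no zeros on it and has winding number zero. It is inverted by $s\mapsto-s$, and it equals $1$ at $c+\Delta$. So it has a logarithm which is odd in $s$, and
\begin{equation}\label{l2}
\lambda_2=e^{s(\tau\phi_1+\phi_2)}\Big(\frac{u+s}\Delta\Big)^{-\mu}
\end{equation}
with $\phi_2$ holomorphic in $\mathbb D_m$. If $\Delta=0$, then $\lambda_2$ is holomorphic without zeros in $\mathbb D_m$ by Lemma \ref{lem-nf}. In that case $\mu=0$, and \eqref{l2} holds with zeroth powers read as $1$.

{\bf Step 2.} We compare with Lemma \ref{lem-outer}. On $\gamma$ we have $\lambda_2=\Theta q^me^{\tau s\phi_1}$, and hence
\[e^{s\phi_2}=q^m\Delta^{-\mu}\cdot\Theta\,(u+s)^\mu .\]
The factor $\Theta(u+s)^\mu$ converges on $\gamma$ to $(2(B-B_m))^\mu\,T$. This limit is holomorphic without zeros in $\mathbb D_m$, and its value at $B_m$ is
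\[t_m=(-8\pi^2m^2)^{\mu}\prod_{m'\in S\setminus\{m\}}\Big(\frac{m+m'}{m-m'}\Big)^{\mu_{m'}} .\]
Take logarithms and integrate over $\gamma$ against $du/(2\pi is)$, a form with integral $1$. The left side gives $0$, so $\log(q^m\Delta^{-\mu})\to-\log t_m$ for suitable branches. This proves \eqref{gap}. It also shows that $\phi_2$ is bounded on $\gamma$, hence in $\mathbb D_m$.

Since $q\to0$ and $\Delta\to0$, \eqref{gap} forces $\mu\ge1$, and so $\Delta\ne0$. By \eqref{l2}, $\lambda_2=(-1)^\mu$ at $c-\Delta$. Lemma \ref{lem-Q} then shows that $\mu_m$ is odd on $S_1$ and even on $S_2$. Consequently
\[\alpha=2\sum_{m\in S}m\mu_m\ge2\sum_{m\in S_1}m+4\sum_{m\in S_2}m=4d^2+4kd+2d+4k(k+1)=\alpha .\]
So equality holds, which determines all $\mu_m$ and the sign of $t_m$.

{\bf Step 3.} We compute $\cC$. By Lemma \ref{lem-nf}, its value at a root is the limit of $\log(\epsilon_2\lambda_2)/\log(\epsilon_1\lambda_1)$ there. At $E_0$ this is $\tau+\frac{d\log\Theta}{d\chi}\big|_{\kappa=0}=\tau+O(1)$. At $c\pm\Delta$, formulas \eqref{l1} and \eqref{l2} give
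\[\cC(c\pm\Delta)=\tau+\frac{\phi_2(c\pm\Delta)\mp\mu/\Delta}{\phi_1(c\pm\Delta)} .\]
As $\phi_1(c\pm\Delta)=\phi_1(c)+O(\Delta)$, we obtain \eqref{Cpm} with $Z=\mu/(\Delta\phi_1(c))$.
\end{proof}

By Lemma \ref{lem-neck}, for large $b$ the root $E_0$ is positive, and so is at least one of $c\pm\Delta$. Call $m$ \emph{active} if both are positive. Theorem \ref{thm-count} gives
\begin{equation}\label{active}
\cN_{n,l}(\tau)=\#\{m\in S\mid m\text{ is active}\}\qquad\text{for large }b.
\end{equation}
For $m=2j\in S_2$, the set $S_1$ has $d+\max(d-j,0)$ elements larger than $m$. So $t_m$ has sign $(-1)^{\min(j,d)}$. By \eqref{gap}, $\Delta^2=\delta_m(1+o(1))$, where $\delta_m=t_m^2q^{2m}$ for $m\in S_1$ and $\delta_m=t_mq^m$ for $m\in S_2$. In both cases
\begin{equation}\label{Xm}
\delta_m<0\iff\xi\in\cX_m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-cusp}]
If $m$ is active, then $|\im Z|\le2b$ by \eqref{Cpm}, whereas $|Z|$ grows exponentially in $b$. Hence $\arg Z^2\to0$, that is, $\arg(-\delta_m)\to0$. By \eqref{Xm}, the distance from $\xi$ to $\cX_m$ tends to $0$.

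Conversely, let $\xi_0\in\cX_m$ and let $\varepsilon>0$ be small. The argument of $\delta_m$ is a nonconstant linear function of $\xi$. So for large $b$, the continuous function $\arg Z^2$ changes sign on $[\xi_0-\varepsilon,\xi_0+\varepsilon]$. At some point of this interval $Z$ is real, and there $m$ is active by \eqref{Cpm}. The theorem now follows from \eqref{active}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
The set $\Omega_{n,l}$ is open by Theorems \ref{thm-red} and \ref{thm-dtv}. By Theorem \ref{thm-cusp}, it meets every sufficiently high horizontal line. By the same theorem, for each compact interval $I$ disjoint from $\cX$ there is $b_0$ such that $\Omega_{n,l}$ is disjoint from $I+i(b_0,\infty)$.
\end{proof}

\section{The special case of rectangular tori}\label{sec-rect}

Let $\tau=ib$. The map $w(z)\mapsto\overline{w(\bar z)}$ sends solutions for $B$ to solutions for $\overline B$, and it changes the multipliers $(\lambda_1,\lambda_2)$ into $(\overline{\lambda_1},1/\overline{\lambda_2})$. Hence $Q$ is real, $\cC(\overline E)=-\overline{\cC(E)}$, and the set of unitary parameters is invariant under conjugation. Also, for real $B$,
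\begin{equation}\label{alt}
\text{one of $\lambda_1,\lambda_2$ is real and the other has modulus $1$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-rect}-(1),(2)]
For large $b$ the numbers $c$ and $\Delta^2$ are real. If $\Delta^2>0$, then $|\im Z|\sim|Z|$ and $m$ is not active. If $\Delta^2<0$, the two roots are conjugate. They then have the same value of $\im\cC$, so $m$ is active. By \eqref{active} and \eqref{Xm},
\[\cN_{n,l}(ib)=\#\{1\le j\le k\mid\min(j,d)\text{ is odd}\}.\]
By \eqref{kd}, this equals $\lceil k/2\rceil$ for odd $l$, equals $d/2$ for $l\equiv0\pmod4$, and equals $(d+1)/2+k-d$ for $l\equiv2\pmod4$. This proves (2), and the number is positive when $l\ge2$.

By \cite{CL2}, equation \eqref{dtv} has no unitary parameter on a rectangular torus unless either $n_1,n_2\ge1$ and $n_1+n_2\ge n_0+n_3+2$, or $n_0,n_3\ge1$ and $n_0+n_3\ge n_1+n_2+2$. If $l\le1$, then $kd=0$ and $(g,k,k,k)$ satisfies neither condition. This completes (1).
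\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rect}-(3)]
Here $d=1$ and $k=n/2+1$. For $j=1,2,3$, the polynomial $P_j$ has a single root $E_j$. It is real, it is a simple root of $Q$ by \eqref{types}, and
\[w_{E_j}=\wp'^{\,k+1}(\wp-e_j)^{-k-1/2}.\]
Let $\rho(b)$ be the number of positive roots among $E_1,E_2,E_3$. By \eqref{alt} and Theorem \ref{thmB}-(2), at a real unitary parameter exactly one multiplier is $\pm1$. Let $\cN^*(b)$ be the number of real unitary parameters at which that multiplier is $-1$.

{\bf Step 1.} We show that $\cN^*(b)-\rho(b)$ is locally constant. Fix $b_0$ and choose small disjoint discs centred at the zeros of $F$. For $b$ near $b_0$, the total index in each disc is unchanged. No zero lies outside the discs, since it would have index $-2$ and the indices add up to $1$.

A disc about a unitary parameter contains exactly one unitary parameter for $b$ near $b_0$. It is real if and only if the centre is real, and then its multiplier $\pm1$ is unchanged. A disc about a root of $P_0$ contributes nothing to $\cN^*$, because the multipliers in it are close to $(1,1)$.

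In the disc about $E_j$, Lemma \ref{lem-index} leaves two possibilities. Either $E_j$ keeps its index and there is no unitary parameter. Or $E_j$ has become positive and there is exactly one, which is then real. We check that this parameter is counted by $\cN^*$. For $j=3$ this is clear from \eqref{types}. For $j=1$, the function $w_{E_1}^{-2}$ is continuous and nonnegative on $\mathbb R$, so its integral over $[0,1]$ is not zero. Thus $M_1\ne I$ near $E_1$, which excludes $\lambda_1=1$ and leaves $\lambda_2=-1$. For $j=2$ the same argument applies on $i\mathbb R$, where $w_{E_2}^{-2}$ is continuous and of constant sign. So $\cN^*$ and $\rho$ change by the same amount.

{\bf Step 2.} We show that $\rho(b)=1$ and $\cN^*(b)\ge k$ for large $b$. The roots near $B_1$ are $E_2$ and $E_3$. Exactly one of them is positive, as $m=1$ is not active. For $m=2k+2$ we have $E_1=c-\Delta$ and $t_m<0$. So $\Delta<0$, and $E_1$ is not positive by \eqref{Cpm}. Hence $\rho(b)=1$.

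Let $m\in S_2$, so that $t_m<0$ and $\Delta^2<0$. On the real diameter of $\mathbb D_m$ take the branch $s=\sqrt{u^2+|\Delta|^2}>0$. By \eqref{l1}, $\lambda_1$ is not real there. So $|\lambda_1|=1$ and $\lambda_2$ is real, by \eqref{alt}. At the right endpoint $\lambda_2=\Theta e^{\tau\chi}$, which is negative, since $T$ has the sign of $t_m$, and tends to $0$. At the left endpoint we are on the other sheet, so $|\lambda_2|\to\infty$. As $\lambda_2$ never vanishes, it equals $-1$ somewhere on the diameter. This gives $k$ real unitary parameters counted by $\cN^*$.

By Steps 1 and 2, $\cN_{n,2}(ib)\ge\cN^*(b)\ge k-1+\rho(b)\ge n/2$ for all $b>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} W. Bergweiler and A. Eremenko, \emph{Green's function and anti-holomorphic dynamics on a torus}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Bo} P. Boalch, \emph{From Klein to Painlev\'e via Fourier, Laplace and Jimbo}, Proc. London Math. Soc. 90 (2005).
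\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin and C.-L. Wang, \emph{Green function, Painlev\'e VI equation, and Eisenstein series of weight one}, J. Differential Geom. 108 (2018).
\bibitem{CL1} Z. Chen and C.-S. Lin, \emph{Monodromy of a generalized Lam\'e equation of third order}, arXiv:2205.11292.
\bibitem{CL2} Z. Chen and C.-S. Lin, \emph{Sharp nonexistence results for curvature equations with four singular sources on rectangular tori}, Amer. J. Math. 142 (2020); arXiv:1709.04287.
\bibitem{CL3} Z. Chen and C.-S. Lin, \emph{Structure of critical points of multiple Green functions on flat torus and applications}, arXiv:2610.07830.
\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{Spherical rectangles}, Arnold Math. J. 2 (2016); arXiv:1601.04060.
\bibitem{F} G. Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. 48 (1983).
\bibitem{GW} F. Gesztesy and R. Weikard, \emph{Treibich--Verdier potentials and the stationary (m)KdV hierarchy}, Math. Z. 219 (1995).
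\bibitem{T} K. Takemura, \emph{The Heun equation and the Calogero--Moser--Sutherland system V: generalized Darboux transformations}, J. Nonlinear Math. Phys. 13 (2006); arXiv:math/0508093.
\end{thebibliography}
\end{document}
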